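# Runtime Enforceability of Branching-Time Properties up to Observation Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monitor enforces a property if it makes every system satisfy the property and preserves the behaviour of correct systems. We show that the enforceable branching-time properties have no decidable characterisation when the behaviour to be preserved is the observable one. Over a fixed finite alphabet, without data, it is undecidable whether a formula of Hennessy–Milner logic with recursion (μHML) is enforceable up to the bisimilarity induced by its own weak modalities. The same holds for the modal μ-calculus up to delay or weak bisimilarity. These results apply to every class of monitors that contains the finite-state ones. For computable or unrestricted monitors the problem is $\Pi^1_1$-hard, so no recursively enumerable fragment captures the enforceable properties.

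## 1. Introduction

In *runtime enforcement*, a monitor sits between a system and its environment and edits the actions that pass between them. The monitor is *sound* for a property if every monitored system satisfies the property. It is *transparent* if it preserves the behaviour of the systems that satisfy the property already. Since Schneider's work [Sch00], the basic question of the area has been which properties admit a sound and transparent monitor. For linear time there are semantic characterisations [Sch00, LBW05] and, for regular specifications, decision procedures [BJKZ13].

Aceto, Cassar, Francalanza and Ingólfsdóttir posed the question for the branching-time logic μHML, a reformulation of the modal μ-calculus [ACFI18, ACFI23a, ACFI23b]. Their monitors can suppress, insert and replace actions, and they proved that safety fragments of the logic are enforceable. For monitors that only detect, the corresponding question is settled by a maximal syntactic fragment [FAI17]. One would like the same for enforcement, together with an algorithm that recognises the enforceable formulas and synthesises their monitors.

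Those papers express transparency by strong bisimilarity. This relation counts silent steps that neither the environment nor the logic can see, and it excludes even elementary uses of insertion (Example 4.2). We keep the monitors, the instrumentation and the weak modalities of [ACFI23a], and require correct systems to be preserved up to an equivalence that abstracts from silent steps. We prove that the desired algorithm then cannot exist. Our contributions are:

1. A proof that enforceability is undecidable over a fixed finite alphabet, for every class of monitors between the finite-state ones and the unrestricted ones (Theorem 4.3).
2. A proof that enforceability by computable or unrestricted monitors is $\Pi^1_1$-hard. For these monitors no maximal enforceable fragment is recursively enumerable (Corollary 8.1).
3. Proofs that the size of finite monitors has no computable bound, and that some regular properties need infinite monitors (Corollary 8.2).
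4. A synthesis procedure for monitors that evaluate nested branching conditions on an arbitrary system (Proposition 6.3).

The proof uses specifications that require a system to display a finite *flag* stating whether it satisfies a formula $\chi$. An enforcing monitor must compute this flag, and the shape of the flag limits what it can compute. We construct $\chi$ so that it falls within this limit exactly when a given machine terminates.

## 2. Preliminaries

*The Model.* Let $\mathrm{Act}$ be a finite set of visible actions, partitioned into inputs and outputs. A *system* is a state of a countable labelled transition system (LTS) over $\mathrm{Act}\cup\{\tau\}$. We use the CCS notation $\mathsf{nil}$, $\mu.p$ and $\sum_i p_i$, and omit trailing occurrences of $\mathsf{nil}$. A system is *$\tau$-free* if it cannot reach a $\tau$-transition.

We write $p\overset{\tau}{\Rightarrow}q$ for zero or more $\tau$-steps. As in [ACFI23a], $p\overset{\alpha}{\Rightarrow}q$ means $p\overset{\tau}{\Rightarrow}\cdot\xrightarrow{\alpha}q$. For $u\in\mathrm{Act}^*$, the relation $\overset{u}{\Rightarrow}$ is the corresponding composition, which is the identity when $u=\varepsilon$. If $p\overset{u}{\Rightarrow}q$, then $u$ is a *trace* of $p$ and $q$ is a *$u$-derivative* of $p$.

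Each equivalence below is the largest bisimulation for the relations listed, with $\alpha$ ranging over $\mathrm{Act}$.

| Equivalence | Relations |
|---|---|
| strong bisimilarity $\sim$ | $\xrightarrow{\alpha}$ and $\xrightarrow{\tau}$ |
| $\tau^*a$-bisimilarity $\simeq$ [FM91] | $\overset{\alpha}{\Rightarrow}$ |
| delay bisimilarity $\approx_d$ | $\overset{\alpha}{\Rightarrow}$ and $\overset{\tau}{\Rightarrow}$ |
| weak bisimilarity $\approx$ | $\overset{\alpha}{\Rightarrow}\cdot\overset{\tau}{\Rightarrow}$ and $\overset{\tau}{\Rightarrow}$ |

Delay bisimilarity contains $\sim$ and is contained in both $\simeq$ and $\approx$. For $\Gamma\subseteq\mathrm{Act}$, let $p|_\Gamma$ be $p$ with all visible transitions outside $\Gamma$ deleted.

**Lemma 2.1.** *Suppose that $p$ and $q$ are related by $\simeq$, $\approx_d$ or $\approx$, and that $q|_\Gamma$ is $\tau$-free. Then $p|_\Gamma\simeq q|_\Gamma$.*

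*Proof.* Restriction preserves each equivalence. So it suffices to show that the pairs $p\approx q$ with $q$ $\tau$-free form a bisimulation for the relations $\overset{\alpha}{\Rightarrow}$.

A move $p\overset{\alpha}{\Rightarrow}p'$ is matched by some $q\xrightarrow{\alpha}q'$. Conversely, $q\xrightarrow{\alpha}q'$ gives $p\overset{\alpha}{\Rightarrow}p''\overset{\tau}{\Rightarrow}p'\approx q'$. The state $p''$ is weakly bisimilar to a successor of $q$, which has no $\tau$-steps. Hence $p''\approx p'\approx q'$. ∎

*The Logic.* The formulas of μHML are the closed formulas of the grammar
$$\varphi::=\mathsf{tt}\mid\mathsf{ff}\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\langle\alpha\rangle\varphi\mid[\alpha]\varphi\mid\min X.\varphi\mid\max X.\varphi\mid X,$$
with the modalities interpreted over $\overset{\alpha}{\Rightarrow}$. The logic $\mu\mathrm{HML}^\tau$ adds $\langle\tau\rangle$ and $[\tau]$, interpreted over $\overset{\tau}{\Rightarrow}$. Both logics translate effectively into the modal μ-calculus, so equivalence of formulas is decidable [EJ88]. We use three further standard facts.

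- Formulas of μHML are invariant under $\simeq$, and formulas of $\mu\mathrm{HML}^\tau$ are invariant under $\approx_d$.
- Both logics are effectively closed under negation and under the modalities $\langle K\rangle$ for regular $K\subseteq\mathrm{Act}^*$. Here $\langle K\rangle\varphi$ says that some $u$-derivative with $u\in K$ satisfies $\varphi$.
- Every finite-state system $H$ has a computable *characteristic formula* $\mathrm{char}(H)$ [SI94]. In μHML it defines the $\simeq$-class of $H$, and in $\mu\mathrm{HML}^\tau$ the $\approx_d$-class.

## 3. The Enforcement Model

A *monitor* is a state of a countable LTS whose labels have the forms $\alpha\blacktriangleright\beta$, $\alpha\blacktriangleright\bullet$ and $\bullet\blacktriangleright\beta$. In the first form, $\alpha$ and $\beta$ are both inputs or both outputs. We always put the system's action on the left, whereas [ACFI23a] reverses the order for inputs.

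A monitor is *finite* if it has finitely many states. It is *computable* if its states are coded by natural numbers and its transition relation is decidable; it may be infinitely branching. Over a finite alphabet, the finite monitors are the transducers of [ACFI23a], up to strong bisimilarity.

The monitor $\mathsf{id}$ has a loop $\alpha\blacktriangleright\alpha$ for every $\alpha$. The transitions of a *monitored system* $m[p]$ are given by the following rules from [ACFI23a].

- **(Asy)** If $p\xrightarrow{\tau}p'$, then $m[p]\xrightarrow{\tau}m[p']$.
- **(Trn)** If $p\xrightarrow{\alpha}p'$ and $m\xrightarrow{\alpha\blacktriangleright\beta}m'$, then $m[p]\xrightarrow{\beta}m'[p']$.
- **(Dis)** If $p\xrightarrow{\alpha}p'$ and $m\xrightarrow{\alpha\blacktriangleright\bullet}m'$, then $m[p]\xrightarrow{\tau}m'[p']$.
- **(En)** If $m\xrightarrow{\bullet\blacktriangleright\beta}m'$, then $m[p]\xrightarrow{\beta}m'[p]$.
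- **(Def)** Suppose that $p\xrightarrow{\alpha}p'$ for an output $\alpha$, that $m$ has no transition with $\alpha$ on the left, and that $m$ has no transition $\bullet\blacktriangleright\beta$ with $\beta$ an output. Then $m[p]\xrightarrow{\alpha}\mathsf{id}[p']$.

Note that $\mathsf{id}[p]\sim p$. Our impossibility results rest on the following property of the rules.

**Lemma 3.1 (Replay).** *Suppose that $m[p]\overset{v}{\Rightarrow}m'[p']$, and let $u\in(\mathrm{Act}\cup\{\tau\})^*$ list the steps taken by the system during this transition. Then $p\xrightarrow{u}p'$, and $q\xrightarrow{u}q'$ implies $m[q]\overset{v}{\Rightarrow}m'[q']$ for all $q,q'$.*

*Proof.* Each rule has at most one premise about the system, and that premise is positive. So the same sequence of rules applies along the path from $q$ to $q'$. ∎

## 4. Enforcement

**Definition 4.1 (Enforcement).** Let $\asymp$ be an equivalence on systems. A monitor $m$ *enforces $\varphi$ up to $\asymp$* if the following hold for every system $p$.

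- *Soundness:* if $\varphi$ is satisfiable, then $m[p]\models\varphi$.
- *Transparency:* if $p\models\varphi$, then $m[p]\asymp p$.

With $\sim$ for $\asymp$, this is the definition of [ACFI18]. We do not use the additional requirement of eventual transparency, which [ACFI23a] defines only for safety formulas.

**Example 4.2.** Let $\mathsf{cls}$ be an input. The formula
$$\varphi_{\mathsf{cls}}=\max X.\Big(\langle\mathsf{cls}\rangle\big(\textstyle\bigwedge_{\alpha}[\alpha]\mathsf{ff}\big)\ \wedge\ \bigwedge_{\alpha\neq\mathsf{cls}}[\alpha]X\Big)$$
says that a running service can always be shut down. This is not a safety property.

Let $m$ loop on $\alpha\blacktriangleright\alpha$ for $\alpha\ne\mathsf{cls}$, and move to $\mathsf{id}$ on $\mathsf{cls}\blacktriangleright\mathsf{cls}$. Let it also move on $\bullet\blacktriangleright\mathsf{cls}$ to a state that suppresses all outputs and blocks all inputs. Then $m$ enforces $\varphi_{\mathsf{cls}}$ up to $\simeq$, because a correct system can already match the added transition.

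No monitor enforces $\varphi_{\mathsf{cls}}$ up to $\sim$. Soundness on $\mathsf{nil}$ forces an initial transition $\bullet\blacktriangleright\mathsf{cls}$, which the correct system $\tau.\mathsf{cls}$ cannot match in one step.

**Theorem 4.3 (Undecidability).** *There is a finite set $\mathrm{Act}$ for which the following holds. Let $(\mathcal L,\asymp)$ be one of*
$$(\mu\mathrm{HML},\simeq),\qquad(\mu\mathrm{HML}^\tau,\approx_d),\qquad(\mu\mathrm{HML}^\tau,\approx).$$
*For a class $\mathcal M$ of monitors, let $E_{\mathcal M}$ be the set of $\mathcal L$-formulas that some member of $\mathcal M$ enforces up to $\asymp$.*

1. *If $\mathcal M$ contains all finite monitors, then $E_{\mathcal M}$ is $\Sigma^0_1$-hard, and hence undecidable.*
2. *If $\mathcal M$ contains all computable monitors, then $E_{\mathcal M}$ is $\Pi^1_1$-hard.*

Section 5 defines a hierarchy of *tests* and reduces termination to expressibility at its fifth level. Section 6 synthesises monitors that evaluate tests. Section 7 combines the two to prove the theorem.

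## 5. Tests and Two-Stack Machines

A *frame* over an alphabet $A$ is a set of states with a relation $\xrightarrow{a}$ for each $a\in A$. Boolean connectives, regular modalities, traces and derivatives make sense in every frame.

**Definition 5.1 (Tests).** The only *body* of level $0$ is $\mathsf{tt}$. For $n\ge1$:

- A *test* of level $n$ is either $\mathsf{tt}$ or a countable disjunction $\bigvee_{i\in I}\langle K_i\rangle\beta_i$, where each $K_i\subseteq A^+$ is regular and each $\beta_i$ is a body of level $n-1$. The empty disjunction is $\mathsf{ff}$.
- A *body* of level $n$ is a pair $(\sigma_{\mathsf l},\sigma_{\mathsf r})$ of tests of level $n$. It means $\sigma_{\mathsf l}\wedge\neg\sigma_{\mathsf r}$ if $n=2$, and $\sigma_{\mathsf l}\wedge\sigma_{\mathsf r}$ otherwise.

A test is *finite* if all the disjunctions in it are finite.

Up to equivalence, the tests of each level are closed under disjunction and include every $\langle K\rangle\mathsf{tt}$ with regular $K\subseteq A^+$.

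**Definition 5.2 (Fork equivalences).** A *fork* of $p$ is a triple $(u,v,w)$ of words such that some $u$-derivative of $p$ has both traces $v$ and $w$. We write $p\equiv_2q$ if $p$ and $q$ have the same forks. For $n\geq 2$, we write $p\equiv_{n+1}q$ if, for every $u\in A^*$, each $u$-derivative of either state is $\equiv_n$-equivalent to a $u$-derivative of the other.

For example, $a.(b+c+d)\equiv_2a.(b+c)+a.(b+d)+a.(c+d)$.

Taking $u=\varepsilon$ shows that $\equiv_{n+1}$ is contained in $\equiv_n$. A test of level $2$ depends only on the set of forks. By induction, tests of level $n\ge2$ are invariant under $\equiv_n$.

A *two-stack machine* has a finite set of control states $Q=Q_0\uplus Q_1$ and a finite stack alphabet $\Delta$. For each $(\kappa,\delta_1,\delta_2)\in Q_\pi\times\Delta^2$ it has one instruction $(\kappa',W_1,W_2)$, where $\kappa'\in Q_{1-\pi}$ and $W_1,W_2\subseteq\Delta^*$ are regular. A *configuration* is a triple
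$$c=(\kappa,w_1\delta_1,w_2\delta_2)\in Q\times\Delta^+\times\Delta^+.$$
Its *parity* is the $\pi$ with $\kappa\in Q_\pi$. Its successors are the triples $(\kappa',w_1v_1,w_2v_2)$ with $v_j\in W_j$, so the machine stops when some $W_j$ is empty.

An *instance* is a machine together with an even configuration $c_0$ from which no run empties a stack. The instance *terminates* if it has no infinite run. We use two standard facts.

- **(M1)** There is a fixed deterministic machine for which termination, as a property of $c_0$, is $\Sigma^0_1$-hard. It simulates a universal Turing machine on two stacks with bottom markers, and keeps a parity bit in its control state.
- **(M2)** There is a fixed machine for which termination is $\Pi^1_1$-hard (compare [AP86]). Its input codes a primitive recursive tree in $\mathbb N^*$. It repeatedly guesses a number by pushing a word from $1^*$, appends the number to the sequence guessed so far, and stops if the sequence has left the tree. It terminates exactly when the tree is well founded, which is a $\Pi^1_1$-complete condition [Rog67].

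**Definition 5.3 (The formula of an instance).** Let $\Sigma=\{\mathsf a,\mathsf b,\mathsf g,\mathsf s_1,\mathsf s_2\}\uplus\Delta\uplus Q$. For a configuration $c=(\kappa,w_1\delta_1,w_2\delta_2)$ with instruction $(\kappa',W_1,W_2)$, put
$$
\begin{aligned}
\mathrm{Has}_c&=\langle\mathsf a\rangle\big(\langle\mathsf s_1w_1\delta_1\kappa\rangle\mathsf{tt}\wedge\langle\mathsf s_2w_2\delta_2\kappa\rangle\mathsf{tt}\big),\\
\mathrm{Next}_c&=\langle\mathsf a\rangle\big(\langle\mathsf s_1w_1W_1\kappa'\rangle\mathsf{tt}\wedge\langle\mathsf s_2w_2W_2\kappa'\rangle\mathsf{tt}\big).
\end{aligned}
$$
For $\pi\in\{0,1\}$, put
$$
\mathrm{Err}_\pi=\bigvee\langle\mathsf a\rangle\Big(\langle\mathsf s_{3-j}\Delta^*\delta_{3-j}\kappa\rangle\mathsf{tt}\ \wedge\ \langle\mathsf s_j\Delta^*\rangle\big(\langle\delta_j\kappa\rangle\mathsf{tt}\wedge\neg\langle W_j\kappa'\rangle\mathsf{tt}\big)\Big).
$$
The disjunction ranges over $j\in\{1,2\}$ and all $(\kappa,\delta_1,\delta_2)\in Q_\pi\times\Delta^2$, with $(\kappa',W_1,W_2)$ the corresponding instruction. Finally, let
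$$
\begin{aligned}
\mathrm{Bad}&=\langle\mathsf{bbb}\rangle\neg\mathrm{Has}_{c_0}\ \vee\ \langle\mathsf{bbb}\rangle(\mathrm{Err}_0\wedge\mathrm{Err}_1),\\
\chi&=\mathrm{Bad}\ \vee\ \langle\mathsf b\rangle\Big(\langle\mathsf g\rangle\mathsf{tt}\wedge\langle\mathsf b\rangle\big(\langle\mathsf g\rangle\mathsf{tt}\wedge\langle\mathsf b\rangle(\mathrm{Err}_0\wedge\neg\langle\mathsf g\rangle\mathsf{tt})\big)\Big).
\end{aligned}
$$

The formula $\chi$ is finite and computable from the instance. We compare it with the formulas
$$
\sigma_C=\mathrm{Bad}\vee\langle\mathsf b\rangle\Big(\langle\mathsf g\rangle\mathsf{tt}\wedge\langle\mathsf b\rangle\Big(\langle\mathsf g\rangle\mathsf{tt}\wedge\bigvee_{c\in C}\langle\mathsf b\rangle\big(\mathrm{Has}_c\wedge\neg(\mathrm{Next}_c\vee\langle\mathsf g\rangle\mathsf{tt})\big)\Big)\Big),
$$
where $C$ is a set of even configurations.

Each $\sigma_C$ is a test of level $5$. Indeed, $\mathrm{Has}_c$ and $\mathrm{Next}_c$ have level $2$, the disjunction over $C$ has level $3$, and $\mathrm{Err}_\pi$ has level $4$. The first disjunct of $\mathrm{Bad}$ is read as
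$$\langle\mathsf b\rangle(\mathsf{tt}\wedge\langle\mathsf b\rangle(\mathsf{tt}\wedge\langle\mathsf b\rangle(\mathsf{tt}\wedge\neg\mathrm{Has}_{c_0}))).$$
The test $\sigma_C$ is finite when $C$ is finite.

**Proposition 5.4.**

1. *Suppose that the instance terminates and that $C$ contains all reachable even configurations. Then $\chi$ and $\sigma_C$ are equivalent in every frame.*
2. *Suppose that the instance has an infinite run. Then there are $\tau$-free systems $U\equiv_5V$ over $\Sigma$ with $U\not\models\chi$ and $V\models\chi$. They can be chosen finite if the run is ultimately periodic.*

### 5.1. Expressibility Proofs

**Lemma 5.5.** *If $c$ has parity $\pi$, then $\mathrm{Has}_c\wedge\neg\mathrm{Next}_c$ implies $\mathrm{Err}_\pi$.*

*Proof.* Take an $\mathsf a$-successor with the two traces required by $\mathrm{Has}_c$. Since $\mathrm{Next}_c$ fails, there is a $j$ such that this successor has no trace in $\mathsf s_jw_jW_j\kappa'$. On a path labelled $\mathsf s_jw_j\delta_j\kappa$, the state reached after $\mathsf s_jw_j$ then satisfies $\langle\delta_j\kappa\rangle\mathsf{tt}\wedge\neg\langle W_j\kappa'\rangle\mathsf{tt}$. The other trace gives the remaining conjunct of $\mathrm{Err}_\pi$. ∎

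*Proof of Proposition 5.4(1).* The two formulas agree at states that satisfy $\mathrm{Bad}$. At any other state, every $\mathsf{bbb}$-derivative $p$ satisfies $\mathrm{Has}_{c_0}$ and fails $\mathrm{Err}_0\wedge\mathrm{Err}_1$. It suffices to show, for such $p$, that
$$p\models\mathrm{Err}_0\iff p\models\mathrm{Has}_c\wedge\neg\mathrm{Next}_c\ \text{ for some }c\in C.$$

The implication from right to left is Lemma 5.5.

For the converse, note that $p\models\mathrm{Next}_c$ implies $p\models\mathrm{Has}_{c'}$ for some successor $c'$ of $c$. Start at $c_0$ and follow such successors for as long as possible. By termination, we arrive at a reachable $c$ with $p\models\mathrm{Has}_c\wedge\neg\mathrm{Next}_c$. If $p\models\mathrm{Err}_0$, then $p\not\models\mathrm{Err}_1$. By Lemma 5.5, $c$ is then even, so $c\in C$. ∎

**Lemma 5.6.** *Let $n\ge2$ and $p\equiv_nq$. Let $r$ be a state and $a$ a letter.*

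1. *We have $p+r\equiv_nq+r$ and $a.p\equiv_na.q$.*
2. *Suppose that, for all $u\ne\varepsilon$, every $u$-derivative of $p$ or $q$ is an $au$-derivative of $r$. Then $a.p+r\equiv_{n+1}a.q+r$.*

*Proof.* (1) We use induction on $n$. The forks of $p+r$ and of $a.p$ are determined by the forks of $p$ and $r$, which settles $n=2$. In the inductive step, the $\varepsilon$-derivatives match by the induction hypothesis. Every other derivative is a derivative of $r$, or is matched using the assumed equivalence of $p$ and $q$.

(2) The $\varepsilon$-derivatives match by (1). The $a$-derivatives $p$ and $q$ match each other. Every remaining derivative is a derivative of $r$ by the same nonempty word, so it occurs on both sides. ∎

*Proof of Proposition 5.4(2).* Let $c_0,c_1,\dots$ be an infinite run. For $c_i=(\kappa,y_1,y_2)$, put
$$D_i=\{\mathsf s_1y_1\kappa,\ \mathsf s_2y_2\kappa\}.$$
Let $\mathcal D$ consist of all nonempty subsets of the sets $D_i\cup D_{i+1}$. For $D\in\mathcal D$, let $t(D)$ be the deterministic tree whose traces are the prefixes of words in $D$. For $\pi\in\{0,1\}$, define
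$$\mathcal D_\pi=\{D\in\mathcal D:\mathsf a.t(D)\not\models\mathrm{Err}_\pi\},\qquad P_\pi=\sum_{D\in\mathcal D_\pi}\mathsf a.t(D).$$
Then $P_\pi\not\models\mathrm{Err}_\pi$.

We claim that every $D\in\mathcal D$ with at most two elements is contained in a member of $\mathcal D_\pi$. Suppose that $D\notin\mathcal D_\pi$. Then $D$ contains an $\mathsf s_1$-word and an $\mathsf s_2$-word that end in the same state of $Q_\pi$. Consecutive configurations have different parities, so $D=D_i$ for some $i$ of parity $\pi$. The only words of $D_i\cup D_{i+1}$ that end in $Q_\pi$ are those of $D_i$. For these, $D_{i+1}$ supplies the required continuations in $W_j\kappa'$. Hence $D_i\cup D_{i+1}\in\mathcal D_\pi$, which proves the claim.

A fork of $t(D)$ involves at most two words of $D$. By the claim, $(\mathsf au,v,w)$ is therefore a fork of $P_\pi$ exactly when $(u,v,w)$ is a fork of $t(D)$ for some $D\in\mathcal D$. This condition does not depend on $\pi$. In particular $P_0$ and $P_1$ have the same traces, so they also have the same forks with empty first component. Thus $P_0\equiv_2P_1$, and both satisfy $\mathrm{Has}_{c_0}$.

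Moreover $P_1\models\mathrm{Err}_0$. Indeed, $D_0\in\mathcal D_1$ because $D_0$ mentions no odd control state. The summand $\mathsf a.t(D_0)$ satisfies $\mathrm{Has}_{c_0}\wedge\neg\mathrm{Next}_{c_0}$, so Lemma 5.5 applies to it.

Now put
$$
\begin{aligned}
U_3&=\mathsf b.P_0+\mathsf b.(P_0+\mathsf g)+\mathsf b.(P_1+\mathsf g), &U_{n+1}&=\mathsf b.(U_n+\mathsf g)+\mathsf b.U_n+\mathsf b.V_n,\\
V_3&=\mathsf b.P_1+\mathsf b.(P_0+\mathsf g)+\mathsf b.(P_1+\mathsf g), &V_{n+1}&=\mathsf b.(V_n+\mathsf g)+\mathsf b.U_n+\mathsf b.V_n,
\end{aligned}
$$
for $n=3,4$. Lemma 5.6, with $r$ the last two summands, gives $U_n\equiv_nV_n$ for $n=3,4,5$. Let $U=U_5$ and $V=V_5$.

All $\mathsf{bbb}$-derivatives of $U$ and $V$ have the form $P_\pi$ or $P_\pi+\mathsf g$, so neither system satisfies $\mathrm{Bad}$. The three $\mathsf g$-tests in the last disjunct of $\chi$ select a single path in each system. This path ends at $P_0$ in $U$ and at $P_1$ in $V$. Hence $U\not\models\chi$ and $V\models\chi$.

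If the run is ultimately periodic, then $\mathcal D$ is finite, and so are $U$ and $V$. ∎

## 6. Synthesising Monitors that Evaluate Tests

Let $\mathsf z,\mathsf l,\mathsf r$ be new letters and put $\Gamma=\Sigma\cup\{\mathsf z\}$. We assume that $\mathrm{Act}$ contains all the letters of $\Gamma\cup\{\mathsf l,\mathsf r\}$ as outputs. The variable $x$ ranges over $\{\mathsf l,\mathsf r\}$.

We want monitors that turn any system into one of finitely many fixed *flags*, according to the outcome of a test. The flag must not reveal which disjuncts were tried. The monitors will therefore add all unsuccessful outcomes themselves, whether or not these really occur.

A monitor can produce a silent step only by consuming an action of the system, so we track how many actions are available. Let $h(p)\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of the traces of $p$ in $\Gamma^*$. It has two evident properties.

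- **(H1)** If $p\xrightarrow{\tau}p'$, then $h(p')\le h(p)$. If $p\xrightarrow{\alpha}p'$ with $\alpha\in\Gamma$, then $h(p')+1\le h(p)$.
- **(H2)** If $h(p)\ge k$ for an integer $k\ge1$, then $p\overset{\alpha}{\Rightarrow}p'$ for some $\alpha\in\Gamma$ and some $p'$ with $h(p')\ge k-1$.

Put $R=11$, and call $p$ *deep* if $h(p)\ge R$. This is expressed by the formula $\mathrm{Deep}=\langle\Gamma^R\rangle\mathsf{tt}$.

Systems form a frame over $\Sigma$ in which $p'$ is an $a$-successor of $p$ when $p\overset{\mathsf za}{\Rightarrow}p'$ and $p'$ is deep. We write $\Vdash$ for satisfaction in this frame. For $K\subseteq\Sigma^+$, let
$$\hat K=\{\mathsf za_1\cdots\mathsf za_k:a_1\cdots a_k\in K\}.$$
By (H1), $p\Vdash\langle K\rangle\psi$ holds exactly when $p\overset{u}{\Rightarrow}p'$ for some $u\in\hat K$ and some deep $p'\Vdash\psi$. So we may recursively replace each $\langle K\rangle\psi$ in $\chi$ by $\langle\hat K\rangle(\mathrm{Deep}\wedge\psi)$. This gives a μHML formula $\hat\chi$ over $\Gamma$ such that
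$$p\models\hat\chi\iff p\Vdash\chi.$$

**Definition 6.1 (Flags).** The flags of level $0$ are $Z_0=\mathsf{nil}$ and $G_0=\mathsf l.Z_0+\tau.Z_0$. For $1\le n\le5$, the flags of level $n$ are $Z_n$ and $G_n^S$, where $S\subseteq\{\mathsf l,\mathsf r\}$.

One flag of each level below $5$ is the *signal*. It is $G_0$ at level $0$, $G_2^{\{\mathsf l\}}$ at level $2$, and $G_n^{\{\mathsf l,\mathsf r\}}$ at the other levels.

For $n\geq1$ the transitions are:

- $Z_n\xrightarrow{x}Z_{n-1}$;
- $G_n^S\xrightarrow{x}H$ for every flag $H$ of level $n-1$ other than the signal;
- $G_n^S\xrightarrow{x}H$ for the signal $H$ of level $n-1$, provided that $x\in S$;
- $G_n^S\xrightarrow{\tau}Z_n$, and $G_n^S\xrightarrow{\tau}G_n^{S'}$ for every $S'\subsetneq S$.

Write $H'\sqsubseteq H$ if $H'=H$ or $H\xrightarrow{\tau}H'$. This is a partial order, and a larger flag has all the visible transitions of a smaller one. Hence $\overset{x}{\Rightarrow}$ and $\xrightarrow{x}$ coincide on flags.

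**Definition 6.2 (Synthesis).** We define monitors of levels $0\le n\le5$. Every monitor of level $n$ has the transitions $\xrightarrow{\alpha\blacktriangleright\bullet}\mathsf{zero}_n$ for all outputs $\alpha$. The remaining transitions are listed below, where $\alpha$ ranges over $\Gamma$.

**(a)** The monitor $\mathsf{zero}_n$ has level $n$. For $n\geq1$ it has the transitions $\xrightarrow{\bullet\blacktriangleright x}\mathsf{zero}_{n-1}$.

**(b)** The monitor $\mathsf{con}(H,k)$ has the level of the flag $H$. We put $\mathsf{con}(Z_n,k)=\mathsf{zero}_n$. At level $0$,
$$\mathsf{con}(G_0,1)\xrightarrow{\alpha\blacktriangleright\mathsf l}\mathsf{zero}_0,\qquad\mathsf{con}(G_0,k)\xrightarrow{\alpha\blacktriangleright\bullet}\mathsf{con}(G_0,k-1)\quad(k>1).$$
For $n\ge1$ and $k\ge2n-1+|S|$, the monitor $\mathsf{con}(G_n^S,k)$ has the transitions
$$\xrightarrow{\bullet\blacktriangleright x}\mathsf{con}(H,k)\ \text{ if }G_n^S\xrightarrow{x}H,\qquad\xrightarrow{\alpha\blacktriangleright\bullet}\mathsf{con}(G_n^{S'},k-1)\ \text{ if }S'\subsetneq S.$$
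The bound on $k$ ensures that all targets are defined.

**(c)** For $n\ge1$, the *padding transitions* of level $n$ are
$$\xrightarrow{\alpha\blacktriangleright\bullet}\mathsf{con}(G_n^\emptyset,R-1)\qquad\text{and}\qquad\xrightarrow{\bullet\blacktriangleright x}\mathsf{con}(H,R),$$
where $H$ ranges over the non-signal flags of level $n-1$.

**(d)** For a regular $L\subseteq\Gamma^*$ and a body $\beta$ of level $n-1$, the monitor $\mathsf{find}(x,L,\beta)$ has level $n$. It has the padding transitions and
$$\xrightarrow{\alpha\blacktriangleright\bullet}\mathsf{find}(x,\alpha^{-1}L,\beta),\qquad\xrightarrow{\alpha\blacktriangleright x}\mathsf{ev}(\beta)\ \text{ if }\alpha\in L.$$

**(e)** For a body $\beta$ of level $n$, the monitor $\mathsf{ev}(\beta)$ has level $n$. For $n=0$ it is $\mathsf{con}(G_0,R)$. For $\beta=(\sigma_{\mathsf l},\sigma_{\mathsf r})$ it has the padding transitions and, for each $x$,
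$$
\begin{aligned}
&\xrightarrow{\alpha\blacktriangleright\bullet}\mathsf{con}(G_n^{\{x\}},R-1)&&\text{if }\sigma_x=\mathsf{tt},\\
&\xrightarrow{\mathsf z\blacktriangleright\bullet}\mathsf{find}(x,\mathsf z^{-1}\hat K_i,\beta_i)\quad(i\in I)&&\text{if }\sigma_x=\textstyle\bigvee_{i\in I}\langle K_i\rangle\beta_i.
\end{aligned}
$$

The value $R=11$ meets the bounds required in (b). A regular language has finitely many left quotients, so $\mathsf{ev}(\beta)$ is finite when the tests in $\beta$ are finite.

**Proposition 6.3 (Evaluation).** *Let $p$ be any system.*

1. *For a flag $H$ of level $n$, we have $\mathsf{con}(H,k)[p]\approx_dH$ if $h(p)\ge k$, and $\mathsf{con}(H,k)[p]\approx_dZ_n$ otherwise.*
2. *For a body $\beta=(\sigma_{\mathsf l},\sigma_{\mathsf r})$ of level $n\geq 1$, we have*
$$\mathsf{ev}(\beta)[p]\approx_d\begin{cases}G_n^{\{x\,:\,p\Vdash\sigma_x\}}&\text{if }p\text{ is deep},\\ Z_n&\text{otherwise.}\end{cases}$$

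*Proof.* For each monitor $e$ of Definition 6.2 and each system $p$, we assign to $e[p]$ a flag of the same level $n$, called its *value*. For $\mathsf{zero}$, $\mathsf{con}$ and $\mathsf{ev}$, the value is the flag given in the statement.

A *witness* for $\mathsf{find}(x,L,\beta)[p]$ is a transition $p\overset{u}{\Rightarrow}p'$ with $\varepsilon\ne u\in L$, where $p'$ is deep and $p'\Vdash\beta$. The existence of a witness implies that $p$ is deep. The value of $\mathsf{find}(x,L,\beta)[p]$ is $G_n^{\{x\}}$ if there is a witness, $G_n^\emptyset$ if $p$ is deep and there is none, and $Z_n$ otherwise.

Two observations follow from the definitions.

- **(V1)** Below level $5$, the value of $\mathsf{ev}(\beta)[p]$ is the signal exactly when $p$ is deep and $p\Vdash\beta$.
- **(V2)** For $K\subseteq\Sigma^+$, we have $p\Vdash\langle K\rangle\beta$ exactly when $\mathsf{find}(x,\mathsf z^{-1}\hat K,\beta)[p']$ has a witness for some $\mathsf z$-derivative $p'$ of $p$.

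We prove three claims, which together make the graph of the value map a delay bisimulation. Rule (Def) never applies, since each of these monitors has a transition on every output.

*Claim A: a silent step leads to a value that is $\sqsubseteq$ the current one.*

Consider a system step $p\xrightarrow{\tau}p'$. It does not increase $h$. A witness at $p'$ yields one at $p$, and a test that holds at $p'$ holds at $p$, because all the words involved are nonempty. This settles rule (Asy).

Now consider a suppression.

- If the target has value $Z_n$, there is nothing to prove.
- If the target is $\mathsf{con}(H,k-1)[p']$ with value $H\ne Z_n$, then $h(p)\ge k$ by (H1). In each of (b), (c) and (e), the source then has a value $\sqsupseteq H$.
- If the target is a $\mathsf{find}$-state with value other than $Z_n$, then $p$ is deep. If the target has a witness, then a $\mathsf{find}$-source has a witness too, and an $\mathsf{ev}$-source has $p\Vdash\sigma_x$ by (V2).

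*Claim B: a visible step induces a transition with the same label between the values.*

The monitor $\mathsf{con}(G_0,1)$ emits $\mathsf l$ only when $h(p)\ge1$, and then the source has value $G_0$.

Let $n\ge1$, and suppose first that the source has value $Z_n$. Either the monitor is $\mathsf{zero}_n$, or $h(p)$ is below the monitor's threshold $k$ or $R$. Visible steps keep the threshold and do not increase $h$. So the target has value $Z_{n-1}$.

Suppose next that the source has value $G_n^S$. The insertions in (b) follow the transitions of $G_n^S$. The insertions in (c) lead to non-signal values, to which $G_n^S$ always has transitions. If a replacement in (d) leads to the signal, then by (V1) the system's step is a witness, so $x\in S$.

*Claim C: if the value of $e[p]$ has a $\mu$-transition to $H$, then $e[p]\overset{\mu}{\Rightarrow}e'[p']$ for some $e'[p']$ of value $H$.*

The transitions of $Z_n$ are matched by the insertions leading to $\mathsf{zero}_{n-1}$, which every monitor of level $n\ge1$ has. For all other values we have $h(p)\ge1$. So the $\tau$-transition to $Z_n$ is matched by a suppression leading to $\mathsf{zero}_n$.

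For $\mathsf{con}(G_0,k)$, the $\mathsf l$-transition is matched along a $\Gamma$-trace of length $k$. For $\mathsf{con}(G_n^S,k)$, visible transitions are matched by insertions, and the remaining silent ones by (H2).

For $\mathsf{find}$ and $\mathsf{ev}$, the padding transitions match all visible transitions to non-signal flags. By (H2), they also give a silent path to the value $G_n^\emptyset$.

A $\mathsf{find}$-state of value $G_n^{\{x\}}$ can follow a witness, suppressing every letter but the last and replacing the last by $x$. By (V1), this reaches the signal.

Finally, take an $\mathsf{ev}$-state of value $G_n^S$, and let $x\in S$. It silently reaches a $\mathsf{con}$-state or a $\mathsf{find}$-state of value $G_n^{\{x\}}$, by (H2) or (V2) respectively. That state can perform $\overset{x}{\Rightarrow}$ to the signal, as shown above. This accounts for all the remaining transitions of $G_n^S$. ∎

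## 7. Undecidability of Enforceability

Fix one of the three pairs $(\mathcal L,\asymp)$ of Theorem 4.3. Let $\cong$ be $\simeq$ if $\mathcal L$ is μHML, and $\approx_d$ otherwise. Thus $\cong$ is contained in $\asymp$, and characteristic formulas in $\mathcal L$ define $\cong$-classes.

**Definition 7.1 (The specification of an instance).** Put $Z=Z_5$, $F=G_5^\emptyset$ and $T=G_5^{\{\mathsf l\}}$. Noting that $\hat\chi$ implies $\mathrm{Deep}$, define
$$\mathrm{Fl}(p)=\begin{cases}\{Z\}&\text{if }p\models\neg\mathrm{Deep},\\ \{Z,F\}&\text{if }p\models\mathrm{Deep}\wedge\neg\hat\chi,\\ \{Z,F,T\}&\text{if }p\models\hat\chi.\end{cases}$$
For each of these three sets $\mathcal H$, let $\mathrm{Case}_{\mathcal H}$ be the corresponding condition. Put
$$\psi=\bigvee_{\mathcal H}\Big(\mathrm{Case}_{\mathcal H}\ \wedge\bigwedge_{H\in\mathcal H}\langle\mathsf l\rangle\mathrm{char}(H)\ \wedge\ [\mathsf l]\bigvee_{H\in\mathcal H}\mathrm{char}(H)\Big).$$
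The specification $\varphi$ is $\psi$ if $\mathcal L$ is μHML, and $[\tau]\psi$ otherwise.

The formula $\psi$ says that the $\mathsf l$-derivatives of $p$ are, up to $\cong$, exactly the members of $\mathrm{Fl}(p)$. The specification $\varphi$ is computable from the instance. It is satisfiable, since $\mathsf l.Z\models\varphi$.

**Theorem 7.2 (Reduction).**

1. *If the instance terminates, then a computable monitor enforces $\varphi$ up to $\asymp$. If moreover only finitely many configurations are reachable, then a finite monitor does.*
2. *If the instance does not terminate, then no monitor enforces $\varphi$ up to $\asymp$.*

*Proof.* Part (1) is Proposition 7.3 below. Part (2) follows from Propositions 7.4 and 7.6. ∎

*Proof of Theorem 4.3.* Choose $\mathrm{Act}$ large enough for the machines of both (M1) and (M2). A terminating deterministic instance reaches finitely many configurations. So Theorem 7.2 reduces (M1) to $E_{\mathcal M}$ whenever $\mathcal M$ contains the finite monitors. Likewise, it reduces (M2) to $E_{\mathcal M}$ whenever $\mathcal M$ contains the computable monitors. ∎

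### 7.1. Reduction Proofs

**Proposition 7.3.** *Part (1) of Theorem 7.2 holds.*

*Proof.* Let $C$ be the set of reachable even configurations if this set is finite, and the set of all even configurations otherwise. By Proposition 5.4(1), $p\Vdash\sigma_C$ holds exactly when $p\models\hat\chi$.

Let $m$ have the transitions
$$m\xrightarrow{\alpha\blacktriangleright\alpha}\mathsf{id}\quad(\alpha\in\mathrm{Act}\setminus\{\mathsf l\}),\qquad m\xrightarrow{\bullet\blacktriangleright\mathsf l}e,$$
where $e$ ranges over $\mathsf{zero}_5$, $\mathsf{con}(F,R)$ and $\mathsf{ev}(\sigma_C,\mathsf{ff})$. This monitor is finite if $C$ is finite. Otherwise it is computable, since the states belonging to each disjunct of $\sigma_C$ are computable from the corresponding configuration. Because $m$ can insert an output, rule (Def) does not apply to it. So $m$ blocks the system's initial $\mathsf l$-transitions.

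The $\mathsf l$-derivatives of $m[p]$ are the states $e[p']$ with $p\overset{\tau}{\Rightarrow}p'$. By Proposition 6.3, each is delay bisimilar to a member of $\mathrm{Fl}(p')$, and $\mathrm{Fl}(p')\subseteq\mathrm{Fl}(p)$. Taking $p'=p$ yields every member of $\mathrm{Fl}(p)$.

For $\alpha\ne\mathsf l$, the $\alpha$-derivatives of $m[p]$ are the states $\mathsf{id}[p']$ with $p\overset{\alpha}{\Rightarrow}p'$. Since $\mathrm{Deep}$ and $\hat\chi$ mention only actions in $\Gamma$, it follows that $\mathrm{Fl}(m[p])=\mathrm{Fl}(p)$.

Hence $m[p]\models\psi$ for every $p$. Silent steps from $m[p]$ lead only to states $m[p']$, so also $m[p]\models[\tau]\psi$. This proves soundness.

The same description of the derivatives shows that $\{(m[p],p):p\models\varphi\}\cup{\cong}$ is a bisimulation for the relations $\overset{\alpha}{\Rightarrow}$. When $\varphi=[\tau]\psi$, it is also a bisimulation for $\overset{\tau}{\Rightarrow}$, because silent steps preserve $\varphi$. So $p\models\varphi$ implies $m[p]\cong p$, which proves transparency. ∎

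For the converse we need a test that reads the flag. In the frame of the relations $\overset{\alpha}{\Rightarrow}$, define
$$\theta_1^x=\langle x\mathsf l\rangle\mathsf{tt},\qquad\theta_{n+1}^x=\langle x\rangle(\theta_n^{\mathsf l},\theta_n^{\mathsf r}),\qquad\theta=\langle\mathsf{ll}\rangle(\theta_4^{\mathsf l},\theta_4^{\mathsf r}).$$
A flag of level $n$ satisfies $\theta_n^x$ exactly when it is some $G_n^S$ with $x\in S$. This follows by induction, because the body $(\theta_n^{\mathsf l},\theta_n^{\mathsf r})$ then holds at the signal of level $n$ and at no other flag of that level.

The test $\theta$ has level $5$ and is equivalent to the μHML formula $\langle\mathsf l\rangle\theta_5^{\mathsf l}$. Among $Z$, $F$ and $T$, only $T$ satisfies $\theta_5^{\mathsf l}$. Therefore
$$q\models\varphi\quad\text{implies}\quad(q\models\theta\iff q\models\hat\chi).\tag{1}$$

For a $\tau$-free system $p$ over $\Sigma$, let $p^\circ$ be $p$ with a $\mathsf z$-loop added at every state. Put
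$$A(p)=\mathsf z.p^\circ+\mathsf l.Z+\mathsf l.F,\qquad B(p)=A(p)+\mathsf l.T.$$
We say that a monitor $m$ *computes $\chi$* if, for all such $p$,
$$m[A(p)]\models\theta\iff p\models\chi.$$

**Proposition 7.4.** *Every monitor that enforces $\varphi$ up to $\asymp$ computes $\chi$.*

*Proof.* Let $m$ be such a monitor. All states of $p^\circ$ are deep, so $\mathsf z.p^\circ\models\hat\chi$ exactly when $p\models\chi$. Hence $A(p)\models\varphi$ if $p\not\models\chi$, and $B(p)\models\varphi$ if $p\models\chi$. By soundness and (1), it suffices to show that $m[A(p)]\models\hat\chi$ exactly when $p\models\chi$.

Suppose that $p\not\models\chi$. Transparency and Lemma 2.1 give $m[A(p)]|_\Gamma\simeq\mathsf z.p^\circ$. So $m[A(p)]\not\models\hat\chi$.

Suppose that $p\models\chi$. In the same way, $m[B(p)]|_\Gamma\simeq\mathsf z.p^\circ$. So there is a transition $m[B(p)]\overset{\mathsf z}{\Rightarrow}q$ with $q|_\Gamma\simeq p^\circ$. We distinguish cases according to what the system does during this transition.

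- *The system does not move.* By Lemma 3.1, $m[\mathsf l.Z]$ then has the trace $\mathsf z$. This contradicts transparency, because $\mathsf l.Z\models\varphi$.
- *Its first step is labelled $\mathsf l$.* By Lemma 3.1, $m[B(p')]\overset{\mathsf z}{\Rightarrow}q$ for every $p'$. Both $p_1=\mathsf b.\mathsf b.\mathsf b$ and $p_2=p_1+\mathsf g$ satisfy $\mathrm{Bad}$, and hence $\chi$. Transparency on $B(p_1)$ and $B(p_2)$, with Lemma 2.1, gives $p_1^\circ\simeq q|_\Gamma\simeq p_2^\circ$. This is false, since only $p_2^\circ$ has the trace $\mathsf g$.

So the system's first step is the $\mathsf z$-step to $p^\circ$, and Lemma 3.1 gives $m[A(p)]\overset{\mathsf z}{\Rightarrow}q$.

Since $\chi$ is a disjunction of diamond formulas, $\hat\chi$ is equivalent to $\langle\mathsf z\rangle\chi'$ for a μHML formula $\chi'$ over $\Gamma$. From $\mathsf z.p^\circ\models\hat\chi$ we get $p^\circ\models\chi'$, and so $q\models\chi'$. Thus $m[A(p)]\models\hat\chi$. ∎

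**Lemma 7.5.** *Let $n\ge2$. Suppose that $p\equiv_nq$ in the frame of single transitions, with $\tau$ treated as a letter. Then, for every monitor $m$, we have $m[p]\equiv_nm[q]$ in the frame of the relations $\overset{\alpha}{\Rightarrow}$.*

*Proof.* We use induction on $n$. A fork of $m[p]$ consists of three weak transitions that meet at a state $m'[p']$. The system steps taken during them form a fork of $p$ through $p'$. This is also a fork of $q$. Applying Lemma 3.1 three times reproduces the original fork in $m[q]$. By symmetry, this settles $n=2$.

Now let $p\equiv_{n+1}q$ and $m[p]\overset{v}{\Rightarrow}m'[p']$, and let $u$ be as in Lemma 3.1. Choose $q\xrightarrow{u}q'$ with $p'\equiv_nq'$. Then $m[q]\overset{v}{\Rightarrow}m'[q']$, and $m'[p']\equiv_nm'[q']$ by the induction hypothesis. The other direction is symmetric. ∎

**Proposition 7.6.** *If the instance does not terminate, then no monitor computes $\chi$.*

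*Proof.* Take $U\equiv_5V$ from Proposition 5.4(2). For $u\in\Gamma^*$, the $u$-derivatives of $p^\circ$ correspond to the derivatives of $p$ by the word $u$ with $\mathsf z$ erased. So adding the loops preserves each $\equiv_n$, and $U^\circ\equiv_5V^\circ$. By Lemma 5.6(1), $A(U)\equiv_5A(V)$ in the frame of single transitions.

Let $m$ be any monitor. By Lemma 7.5, $m[A(U)]$ and $m[A(V)]$ agree on the level-$5$ test $\theta$. But $U$ and $V$ disagree on $\chi$. ∎

**Remark 7.7.** Undecidability persists if soundness and transparency are required only on finite-state systems. The negative argument uses only the systems $A(U)$, $A(V)$, $B(V)$, $B(p_1)$, $B(p_2)$ and $\mathsf l.Z$. These are finite-state when the infinite run is ultimately periodic. It therefore suffices to use a universal machine that stops on result $0$ and cycles in place on result $1$, since these two outcomes are recursively inseparable [Rog67].

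**Remark 7.8.** All the letters in the construction are outputs. The results therefore hold already for unidirectional enforcement.

## 8. Limits of Monitor Synthesis

We keep any one of the three pairs $(\mathcal L,\asymp)$ of Theorem 4.3.

**Corollary 8.1 (No effective maximal fragment).**

1. *Let $\mathcal M$ contain all computable monitors. There is no recursively enumerable set $\mathcal F\subseteq\mathcal L$ such that a formula lies in $E_{\mathcal M}$ exactly when it is equivalent to a member of $\mathcal F$.*
2. *Let $\mathcal M$ contain all finite monitors. There is no computable map $f:\mathcal L\to E_{\mathcal M}$ such that $f(\varphi)$ is equivalent to $\varphi$ for every $\varphi\in E_{\mathcal M}$.*

*Proof.* Equivalence of formulas is decidable and preserves enforceability. In (1), $E_{\mathcal M}$ would be recursively enumerable, although it is $\Pi^1_1$-hard. In (2), comparing $\varphi$ with $f(\varphi)$ would decide $E_{\mathcal M}$. ∎

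**Corollary 8.2 (Monitor size).**

1. *No computable function of the formula bounds the number of states of its smallest finite enforcing monitor, whenever one exists.*
2. *Some formula is enforced by a computable monitor but by no finite monitor.*

*Proof.* We first show that it is decidable whether a given finite monitor $m$ computes $\chi$. Both sides of the defining equivalence are unchanged when $p$ is unfolded into a tree. A state of $m[A(p)]$ pairs one of finitely many monitor states with either a node of this tree or one of finitely many additional states. The transitions between these pairs are definable from the edges of the tree. So the equivalence is effectively a monadic second-order sentence about countable labelled trees, and the validity of such sentences is decidable [Rab69].

(1) Suppose that there were such a bound. By Propositions 7.3, 7.4 and 7.6, an instance of (M1) would terminate exactly when some monitor within the bound computes $\chi$. This condition is decidable, a contradiction.

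(2) Suppose not. By the same propositions, an instance of (M2) would terminate exactly when some finite monitor computes $\chi$. This condition is recursively enumerable, which contradicts $\Pi^1_1$-hardness. ∎

## 9. Conclusions and Related Work

With transparency up to $\tau^*a$-, delay or weak bisimilarity, we have shown that:

1. enforceability of regular branching-time properties is undecidable (Theorem 4.3);
2. for computable and unrestricted monitors, no effective syntax captures the enforceable properties (Corollary 8.1); and
3. finite monitors do not always suffice, and their size has no computable bound (Corollary 8.2).

**Future work.** Our results do not cover transparency up to strong or branching bisimilarity, or up to trace equivalence. The formulas used for weak bisimilarity are invariant under delay bisimilarity, but not under weak bisimilarity itself. We leave open the case of formulas with that stronger invariance. The construction uses suppression, insertion and replacement together, and it would be useful to know which restrictions on these capabilities restore decidability.

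**Related work.** The closest work is that of Aceto, Cassar, Francalanza and Ingólfsdóttir [ACFI18, ACFI23a, ACFI23b], from which we take the enforcement model. It proves that safety fragments are enforceable up to strong bisimilarity. Cassar's thesis [Cas20] also studies maximality for monitors that only drop actions. For detection monitors, μHML has a maximal monitorable fragment [FAI17], and best monitorable approximations can be computed [AEF+22]. Corollary 8.1 shows that observational enforcement behaves differently.

For linear time, Schneider [Sch00] and Ligatti, Bauer and Walker [LBW05] describe the power of truncation and edit automata. The idea of parameterising transparency by an equivalence comes from the latter work. Basin et al. [BJKZ13] study enforceability as a decision problem. In their model it is decidable for finite automata and LTL, and undecidable for pushdown automata. Aceto et al. [AAA+25] show that the μ-calculus with data has no decidable maximal monitorable fragment. In those two negative results, equivalence of specifications is already undecidable. Our specifications are regular, and the undecidability comes from enforcement itself.

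Several ingredients of the proof have precedents. Checking the even and odd steps of a computation separately goes back to Hartmanis [Har67]. Kuperberg [Kup21] uses machine runs to build indistinguishable structures in an undecidability proof for definability. The link between separation at one level of a hierarchy and definability at a higher level is central to the work of Place and Zeitoun [PZ19]. The equivalences $\equiv_n$ adapt the nested trace equivalences of Hennessy and Milner [HM85], with forks at the base. Treating transducers as process contexts follows Larsen and Xinxin [LX91].

## References

- **[AAA+25]** L. Aceto, A. Achilleos, D. P. Attard, L. Exibard, A. Francalanza, A. Ingólfsdóttir, K. Lehtinen. Monitorability for the modal mu-calculus over systems with data: from practice to theory. arXiv:2506.06172, 2025.
- **[ACFI18]** L. Aceto, I. Cassar, A. Francalanza, A. Ingólfsdóttir. On runtime enforcement via suppressions. *CONCUR*, LIPIcs 118, 34:1–34:17, 2018.
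- **[ACFI23a]** L. Aceto, I. Cassar, A. Francalanza, A. Ingólfsdóttir. Bidirectional runtime enforcement of first-order branching-time properties. *Logical Methods in Computer Science* 19(1), 14:1–14:44, 2023.
- **[ACFI23b]** L. Aceto, I. Cassar, A. Francalanza, A. Ingólfsdóttir. On first-order runtime enforcement of branching-time properties. *Acta Informatica* 60(4), 385–451, 2023.
- **[AEF+22]** A. Achilleos, L. Exibard, A. Francalanza, K. Lehtinen, J. Xuereb. A synthesis tool for optimal monitors in a branching-time setting. *COORDINATION*, 2022.
- **[AP86]** K. R. Apt, G. D. Plotkin. Countable nondeterminism and random assignment. *Journal of the ACM* 33(4), 1986.
- **[BJKZ13]** D. Basin, V. Jugé, F. Klaedtke, E. Zălinescu. Enforceable security policies revisited. *ACM Transactions on Information and System Security* 16(1), 2013.
- **[Cas20]** I. Cassar. *Developing Theoretical Foundations for Runtime Enforcement*. PhD thesis, University of Malta and Reykjavik University, 2020.
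- **[EJ88]** E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *FOCS*, 1988.
- **[FAI17]** A. Francalanza, L. Aceto, A. Ingólfsdóttir. Monitorability for the Hennessy–Milner logic with recursion. *Formal Methods in System Design* 51, 87–116, 2017.
- **[FM91]** J.-C. Fernandez, L. Mounier. "On the fly" verification of behavioural equivalences and preorders. *CAV*, 1991.
- **[Har67]** J. Hartmanis. Context-free languages and Turing machine computations. *Proceedings of Symposia in Applied Mathematics* 19, 1967.
- **[HM85]** M. Hennessy, R. Milner. Algebraic laws for nondeterminism and concurrency. *Journal of the ACM* 32(1), 1985.
- **[Kup21]** D. Kuperberg. Positive first-order logic on words. *LICS*, 2021.
- **[LBW05]** J. Ligatti, L. Bauer, D. Walker. Edit automata: enforcement mechanisms for run-time security policies. *International Journal of Information Security* 4, 2005.
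- **[LX91]** K. G. Larsen, L. Xinxin. Compositionality through an operational semantics of contexts. *Journal of Logic and Computation* 1(6), 1991.
- **[PZ19]** T. Place, M. Zeitoun. Going higher in first-order quantifier alternation hierarchies on words. *Journal of the ACM* 66(2), 2019.
- **[Rab69]** M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS* 141, 1969.
- **[Rog67]** H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
- **[Sch00]** F. B. Schneider. Enforceable security policies. *ACM Transactions on Information and System Security* 3(1), 2000.
- **[SI94]** B. Steffen, A. Ingólfsdóttir. Characteristic formulae for processes with divergence. *Information and Computation* 110(1), 1994.
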